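# Expanding rings and the envelope equation of a planar reaction-diffusion system with self-determined flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reaction-diffusion systems with self-determined flow model the contraction waves of the *Physarum* plasmodium. Near a bifurcation of travelling-wave type, a complex Ginzburg-Landau equation has been derived for them by assuming that one plane wave dominates. In the plane this assumption is serious, because a whole circle of wave vectors becomes unstable at once. We remove it for localized stimuli. At distance $\epsilon^2$ above onset, every sufficiently small localized stimulus, chosen independently of $\epsilon$, develops into an expanding ring. We prove that in each direction its envelope obeys a one-dimensional Ginzburg-Landau equation with a curvature term. The error is at most $\epsilon^{6/5}$ uniformly in space, while the wave grows to size $\epsilon$. In the supercritical case the estimate lasts beyond saturation, for a further time of order $\epsilon^{-2}|\log\epsilon|$. The saturation profile is explicit, and the flow enters it through one coefficient. Localization cannot be replaced by small amplitude: there are data of size $o(\epsilon)$ which focus to size $|\log\epsilon|^{-1/2}$.

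## I. Introduction

The plasmodium of *Physarum polycephalum* spreads as a thin sheet in which every part contracts rhythmically. The contraction drives a streaming sol, and the sol carries the chemicals that time the contraction. A stimulus at one place can thus alter the pattern far away. Yamada, Nakagaki and Ito [1] described this loop by a reaction-diffusion system whose advection velocity is determined by the concentrations. At a bifurcation with critical wave number $k_c\ne0$, their formal expansion gave the complex Ginzburg-Landau (CGL) equation, with the flow entering the cubic coefficient through $k_c^2$. In two dimensions they assumed that the modes near one plane wave dominate, and they left the selection of modes open. Later work on the model treated phase waves in the oscillatory regime [2].

In one dimension such expansions are well founded. Error estimates on times of order $\epsilon^{-2}$ are classical [3,4], and they cover counter-propagating waves [5]. Recent work treats conservation laws and quasilinear systems [6]. It is also known that general small data acquire the modulated form by themselves [7]. This last property rests on the critical wave numbers being isolated.

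In an isotropic plane the critical wave vectors fill a circle. The results known to us prescribe the structure of the solution: a modulated roll [8], finitely many modes on a lattice [9], or localized stationary or time-periodic states [10]. Expanding wave packets have been observed in chemical media [11]. We know of no theorem that derives an envelope equation at an isotropic wave bifurcation from data with unrestricted Fourier content.

This paper proves such a theorem for localized stimuli. The group velocity carries the different directions apart before the instability has amplified them. One travelling wave then remains at each point, and only the self-interaction coefficient of Ref. [1] governs its saturation. We also show that the one-dimensional theory for merely bounded data fails in the plane.

Several ideas are borrowed. Stewartson and Stuart [12] formally started the CGL equation from a Gaussian packet, in a problem with an isolated critical wave vector. Formulas that express a saturating field through its linear evolution go back to Ref. [13]. We use mode filters [4], normal forms and rotational vector fields [14], and ring-shaped kernel bounds like those for viscous sound waves [15]. Focusing of nonlinear waves has been studied in other settings [16]. The main new estimate, Eq. (A14), shows that errors made on the ring cannot focus harmfully in its interior.

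## II. Basic equations

We study the model of Ref. [1] for $u(x,t)\in\mathbb R^N$, $x\in\mathbb R^2$:

$$\partial_tu+M\nabla u\cdot\nabla u=F(u;\mu)+D\Delta u. \tag{1}$$

Here $D$ is a positive diagonal matrix and $(M\nabla u\cdot\nabla u)^i=\sum_{j,l}M^i_{jl}\nabla u^j\cdot\nabla u^l$. The constant tensor $M$ represents the flow and is taken symmetric in $j,l$. The kinetics is smooth, with Taylor expansion

$$F=Lu+N_2(u,u)+N_3(u,u,u)+\cdots,$$

where $N_2,N_3$ are symmetric.

We assume a nondegenerate bifurcation of travelling-wave type at $\mu=\mu_c$.

**(H1)** At $\mu=\mu_c$, all eigenvalues of $L-k^2D$, $k\ge0$, have negative real part, except for a simple pair $\pm i\omega_c\neq0$ at one wave number $k_c>0$.

**(H2)** The eigenvalue $\lambda(k,\mu)$ with $\lambda(k_c,\mu_c)=-i\omega_c$ satisfies, at that point,

$$\partial_k\lambda=-ic,\quad c>0;\qquad c_1:=\partial_\mu\lambda,\quad \alpha:=\operatorname{Re}c_1>0;\qquad c_3:=-\tfrac12\partial_k^2\lambda,\quad \operatorname{Re}c_3>0 .$$

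Any nonzero group velocity $c$ can be made positive by changing the sign of $\omega_c$. Such bifurcations occur for $N\ge3$ [17].

Let $U$ and $U^*$ be the right and left eigenvectors for $-i\omega_c$, with $U^*U=1$. We put $\mu=\mu_c+\epsilon^2$, write $x=re_\theta$ in polar coordinates, and use $\langle s\rangle=1+|s|$ and $\hat f(k)=\int e^{-ik\cdot x}f\,dx$.

A stimulus is an initial value $u_0\in C^7$, independent of $\epsilon$. Its size is

$$\delta=\sum_{|\gamma|\le7}\sup_x\langle x\rangle^{11}|\partial^\gamma u_0|.$$

No symmetry is assumed, and no condition is placed on the support of $\hat u_0$.

## III. Envelope equation

We seek a ring $\epsilon u_1+\epsilon^2u_2+\epsilon^3u_3$ in the variables

$$\phi=k_cr-\omega_ct,\qquad \xi=\epsilon(r-ct),\qquad \theta,\qquad T=\epsilon^2t\ge1 .$$

On the ring, $1/r=\epsilon^2/(cT)+O(\epsilon^3|\xi|)$. Angular derivatives therefore do not contribute up to third order. Let $\mathcal L_l=L-l^2k_c^2D+il\omega_c$ at $\mu=\mu_c$. By (H1) it is invertible for $l\ne\pm1$.

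The first order gives

$$u_1=W(\xi,\theta,T)e^{i\phi}U+\text{c.c.}$$

For the second order, let $U'$ be the $k$-derivative of the eigenvector. Then $\mathcal L_1U'=(2k_cD-ic)U$, and hence $U^*DU=ic/(2k_c)$. We obtain

$$u_2=V_0|W|^2+\big(V_2W^2e^{2i\phi}-iU'W_\xi e^{i\phi}+\text{c.c.}\big),$$

$$V_0=-2\mathcal L_0^{-1}(N_2-k_c^2M)(U,\bar U),\qquad V_2=-\mathcal L_2^{-1}(N_2+k_c^2M)(U,U).$$

At third order, the harmonics $l=0,\pm2,\pm3$ are found by inverting $\mathcal L_l$. The coefficient of $e^{i\phi}$ must satisfy

$$\mathcal L_1u_3^{(1)}=W_TU-W\,\partial_\mu L\,U-W_{\xi\xi}\big[DU+(2k_cD-ic)U'\big]-\frac{ik_c}{cT}WDU-|W|^2W\,V_3,$$

$$V_3=2N_2(U,V_0)+2(N_2-2k_c^2M)(\bar U,V_2)+3N_3(U,U,\bar U).$$

Differentiating the eigenvalue problem twice shows that $U^*$ maps the square bracket to $c_3$. The solvability condition is thus

$$W_T=\Big(c_1-\frac1{2T}\Big)W+c_3W_{\xi\xi}-c_2|W|^2W,\qquad c_2=-U^*V_3. \tag{2}$$

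The coefficient $c_2$ is the cubic coefficient of Ref. [1]. It is a polynomial of degree at most two in $k_c^2M$. The term $-W/(2T)$ comes from curvature, and $\theta$ is only a parameter.

The linear part of Eq. (2) has the solutions

$$Z(\xi,\theta,T)=\frac{\epsilon\,a_\epsilon(\theta)}{T}\exp\Big(c_1T-\frac{\xi^2}{4c_3T}\Big). \tag{3}$$

The main result says that every small stimulus selects one of them as the initial envelope.

**Theorem 1.** *Assume (H1) and (H2). There is $\delta_0>0$ such that each $u_0$ with $\delta\le\delta_0$ determines functions $a_\epsilon$, bounded in $C^6(S^1)$, with the following properties.*

*(a) As $\epsilon\to0$, $a_\epsilon$ converges uniformly to*

$$a(\theta)=\gamma_0\,U^*\hat u_0(k_ce_\theta)+O(\delta^2),\qquad \gamma_0=\frac{e^{-i\pi/4}}{2\pi}\Big(\frac{k_c}{2cc_3}\Big)^{1/2}.$$

*(b) Let $W$ solve Eq. (2) with $W=Z$ at $T=1$. For every $m_0$ there are $\kappa,\epsilon_0>0$ such that the following holds for $\epsilon<\epsilon_0$. Suppose that $1\le T_1\le(1+\kappa)|\log\epsilon|/\alpha$ and that $|W|\le m_0$ for $1\le T\le T_1$. Then the solution of Eq. (1) exists up to $t=T_1\epsilon^{-2}$, and for $1\le T\le T_1$,*

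$$\|u-\epsilon u_1\|_{L^\infty(\mathbb R^2)}\le\epsilon^{6/5},\qquad \|u-\epsilon u_1\|_{L^2(\mathbb R^2)}\le\epsilon^{1/5}. \tag{4}$$

*(c) If $\operatorname{Re}c_2>0$, then $|W|\le m_0$ for all $T\ge1$, with $m_0$ independent of $\epsilon$. Hence Eq. (4) holds up to $T=(1+\kappa)|\log\epsilon|/\alpha$.*

The nonlinearity becomes important near the large root $T_*$ of $\epsilon e^{\alpha T}=T$, namely

$$T_*=\alpha^{-1}\big(|\log\epsilon|+\log|\log\epsilon|\big)+O(1).$$

The interval in (c) extends past $T_*$ by a multiple of $|\log\epsilon|$. Around $T_*$ the envelope can be given in closed form.

**Corollary.** *Let $\nu=\operatorname{Re}c_2/\alpha\ne0$, fix $s_0$, and let $T_1\le T_*+s_0$. Suppose that $1+\nu|Z|^2$ is bounded below on $1\le T\le T_1$ by a positive constant independent of $\epsilon$. This is automatic if $\nu>0$. Then, uniformly in $x$ and $1\le T\le T_1$,*

$$u=\epsilon Z\big(1+\nu|Z|^2\big)^{-c_2/(2\operatorname{Re}c_2)}e^{i\phi}U+\text{c.c.}+O\big(\epsilon/|\log\epsilon|\big). \tag{5}$$

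At $T=T_*+s$, on the middle of the ring $\xi=0$, and in a direction with $a(\theta)\neq0$, this gives

$$|W|^2=\frac1{\nu+|a(\theta)|^{-2}e^{-2\alpha s}}+o(1). \tag{6}$$

For $\nu>0$ the stimulus only shifts the time of saturation, and the level $\nu^{-1/2}$ is the same in all these directions. For $\nu<0$ and $a\not\equiv0$, the ratio $\|u\|_\infty/\epsilon$ exceeds any prescribed bound by the time $T_*+O(1)$.

On a line, bounded data of size $\epsilon$ stay of size $\epsilon$ for short intervals of $T$ and become modulated waves [7]. In the plane a further condition on the data is needed.

**Theorem 2.** *Assume (H1) and (H2), with any value of $c_2$. There is $C$ such that, for all small $\epsilon$, Eq. (1) has a solution with radial Schwartz data for which*

$$\|u(0)\|_{W^{1,\infty}}\le C\epsilon|\log\epsilon|^{-1/2},\qquad |u(x=0,t=\epsilon^{-2})|\ge C^{-1}|\log\epsilon|^{-1/2}.$$

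The proofs are given in the appendix.

## IV. Conclusions

For the planar model with self-determined flow we have shown the following.

1. A small localized stimulus produces a single outgoing wave at each point of a ring. The dominance of one wave, assumed in Ref. [1], is here a consequence of the dynamics.
2. The envelope obeys Eq. (2), with a uniform error bound through saturation and beyond it when $\operatorname{Re}c_2>0$.
3. The self-interaction coefficient $c_2$ alone decides whether the ring saturates at size $\epsilon$. The coupling coefficients between different directions do not enter.
4. Converging waves escape this description, even if they are initially much smaller than the saturated pattern.

For the plasmodium, the model separates two roles. The speed of the response and the leading order of its delay are linear properties, independent of the streaming. The saturated amplitude $\epsilon(\alpha/\operatorname{Re}c_2)^{1/2}$ and the nonlinear phase shift in Eq. (5) depend on the streaming through $k_c^2M$.

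The results have limits. Equation (1) treats the thickness of the sol as constant. The constant $\kappa$ is small and has not been optimized. We make no claim about later times, when weak waves in other directions may have been amplified.

## Appendix: Derivation of the estimates in two dimensions

Throughout, $T=\epsilon^2t\le2|\log\epsilon|/\alpha$, $t_1=\epsilon^{-2}$ and $Y=W^{1,\infty}$. The symbol $\lesssim$ hides constants independent of $\epsilon$, and $b>0$ is a small constant. By standard semilinear parabolic theory, solutions persist while their $Y$ norm is bounded. They retain the weights and angular derivatives of their data, so the continuity arguments below apply.

### 1. Linear estimates and normal form

Write Eq. (1) as $\partial_tu=\Lambda u+\mathcal N(u)$, with $\Lambda=L+D\Delta$. The quadratic part of $\mathcal N$ is given by $Q(f,g)=N_2(f,g)-M\nabla f\cdot\nabla g$.

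Let $\lambda_+=\lambda$ and $\lambda_-=\bar\lambda$, with spectral projections $\Pi_\pm(k,\mu)$. Choose smooth cutoffs $\chi,\tilde\chi$ supported close to $k_c$, with $\chi=1$ near $k_c$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. On their supports,

$$\operatorname{Re}\lambda\le\alpha\epsilon^2+C\epsilon^4-b(k-k_c)^2,\qquad|\partial_k\lambda+ic|\lesssim|k-k_c|+\epsilon^2 .$$

Each $k$-derivative of $e^{(\lambda+ick)t}$ therefore costs a factor $\langle t\rangle^{1/2}$. For any $n$ and any amplitude $P$ with bounded derivatives, integration by parts gives

$$\Big|\int\tilde\chi P\,e^{\lambda t+ikz}dk\Big|\lesssim e^{\alpha T}\Gamma_t(z-ct),\qquad\Gamma_t(z)=\langle t\rangle^{-1/2}\big(1+|z|\langle t\rangle^{-1/2}\big)^{-n}. \tag{A1}$$

Let $E$ be the radial Fourier multiplier $\chi(\Pi_++\Pi_-)$. Let $K_t$ be the kernel of the multiplier $\tilde\chi\sum_\pm e^{\lambda_\pm t}\Pi_\pm$. The Bessel function has the form $J_0(kr)=e^{ikr}P_r(k)+\text{c.c.}$, with $|\partial_k^jP_r|\lesssim\langle r\rangle^{-1/2}$ near $k_c$. Equation (A1) and Plancherel's theorem give, for every $n$,

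$$|K_t(x)|\lesssim e^{\alpha T}\langle t\rangle^{-1/2}\Gamma_t(r-ct),\qquad\|K_t*f\|_2\lesssim e^{\alpha T}\|f\|_2 . \tag{A2}$$

The kernel $H_t$ of $e^{t\Lambda}(1-E)$ satisfies

$$\|\langle x\rangle^nH_t\|_1+t^{1/2}\|\langle x\rangle^n\nabla H_t\|_1\lesssim e^{-2bt}. \tag{A3}$$

For $t\le1$ this is the heat kernel estimate. For $t\ge1$, (H1) shows that every Schwartz seminorm of the symbol decays exponentially.

Let $B$ be the symmetric bilinear multiplier whose symbol, at wave vectors $k,k'$, is

$$\chi(|k+k'|)\tilde\chi(|k|)\tilde\chi(|k'|)\sum_{s,s',s''=\pm}\frac{\Pi_s(|k+k'|)\,(N_2+(k\cdot k')M)\big(\Pi_{s'}(|k|)\,\cdot\,,\Pi_{s''}(|k'|)\,\cdot\,\big)}{\lambda_{s'}(|k|)+\lambda_{s''}(|k'|)-\lambda_s(|k+k'|)} .$$

The denominators are close to odd multiples of $i\omega_c$. So the symbol is smooth and compactly supported, and $B$ has a Schwartz kernel. It obeys Hölder's inequality, also with polynomial weights. For $v=Eu$ we have $2B(v,\Lambda v)-\Lambda B(v,v)=EQ(v,v)$.

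For a solution of $\partial_tu=\Lambda u+\mathcal N(u)+f$, put

$$v=Eu,\qquad h=u-v,\qquad w=v-B(v,v).$$

Then

$$\begin{aligned}\partial_th&=\Lambda h+(1-E)(\mathcal N(u)+f),\\ \partial_tw&=\Lambda w+G(u)+Ef-2B(v,Ef),\\ G(u)&=E\big[Q(h,u+v)+\mathcal N(u)-Q(u,u)\big]-2B(v,E\mathcal N(u)).\end{aligned} \tag{A4}$$

Every term of $G$ is at least cubic in $u$, or is a product of $h$ and $u$. The equation for $h$ is propagated by $H_t$, and that for $w$ by $K_t$. Since $w$ has compact Fourier support, its norms control those of its gradient. By rotation invariance, $\partial_\theta$ commutes with the linear operators and obeys Leibniz's rule on $Q$ and $B$.

### 2. The early stage

For $t\le t_1$ we use the weight

$$\rho_t(x)=\big(1+(r-ct)_+\langle t\rangle^{-1/2}\big)^2 .$$

It satisfies $\rho_t(x)\le\rho_\tau(y)\rho_{t-\tau}(x-y)$ for $0\le\tau\le t$, and $\langle x\rangle^2\lesssim\langle t\rangle^2\rho_t$. By Eq. (A2),

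$$\|\rho_tK_t\|_2\lesssim\langle t\rangle^{-1/4},\qquad\|\rho_tK_t\|_\infty\lesssim\langle t\rangle^{-1}.$$

Define

$$|f|_p=\sum_{j\le6}\big\|\rho_t(|\partial_\theta^jf|+|\nabla\partial_\theta^jf|)\big\|_p,\qquad\mathcal M(t)=\sup_{\tau\le t}\big(\langle\tau\rangle^{1/4}|u|_2+\langle\tau\rangle|u|_\infty+\langle\tau\rangle^{5/4}|h|_2\big).$$

While $\mathcal M\le1$, Hölder's inequality in Eq. (A4) gives

$$|G|_1\lesssim\mathcal M^2\langle t\rangle^{-3/2},\qquad|G|_2\lesssim\mathcal M^2\langle t\rangle^{-9/4}. \tag{A5}$$

Duhamel's formula with Eq. (A3) bounds $|h|_2$ and $|h|_\infty$ by $C(\delta+\mathcal M^2)$ times $\langle t\rangle^{-5/4}$ and $\langle t\rangle^{-2}$, respectively. For $w$ we use $|w(0)|_1\lesssim\delta$, Young's inequality, and

$$\int_0^t\langle t-\tau\rangle^{-a}\langle\tau\rangle^{-3/2}d\tau\lesssim\langle t\rangle^{-a},\qquad a=\tfrac14,\ 1 .$$

As $u=w+B(v,v)+h$, we find $\mathcal M\lesssim\delta+\mathcal M^2$. Hence $\mathcal M(t_1)\lesssim\delta$ if $\delta_0$ is small.

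We now define $a_\epsilon=\gamma_0A$, where

$$A(\theta)=U^*\Big[\hat w(k_ce_\theta,0)+\int_0^{t_1/2}e^{-\lambda(k_c,\mu)\tau}\,\hat G(k_ce_\theta,\tau)\,d\tau\Big]. \tag{A6}$$

By Eq. (A5), $A$ is bounded in $C^6$ and the integral is $O(\delta^2)$. On bounded time intervals the solution depends continuously on $\mu$. Dominated convergence then proves Theorem 1(a).

### 3. The envelope and the approximate solution

We first prove Theorem 1(c), by the usual local energy method [18]. With $\varpi=\operatorname{sech}(\xi-\xi_0)$ and $\operatorname{Re}c_2>0$, Eq. (2) gives

$$\frac d{dT}\int\varpi|W|^2\le\int\varpi\big(C|W|^2-2\operatorname{Re}c_2|W|^4\big)\le C'-\int\varpi|W|^2 .$$

So the $L^2$ norms of $W$ on unit intervals are uniformly bounded. The heat propagator over a time $s\le1$ maps such functions to $L^\infty$ with norm $O(s^{-1/4})$. For any $S\ge1$, the quantity $y(s)=\sup_{s'\le s}s'^{1/4}\|W(S+s')\|_\infty$ therefore satisfies $y\le C+Cs^{1/2}y^2$. Thus $y\le2C$ on an interval independent of $S$, which proves the bound on $W$.

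From now on assume the hypotheses of Theorem 1(b). We write $X_1\lessapprox X_2$ if $X_1\le\epsilon^{-C\kappa}X_2$ for $\epsilon<\epsilon_0(\kappa)$, with $C$ independent of $\kappa$. This absorbs powers of $|\log\epsilon|$. Constants in $\lesssim$ are independent of $\kappa$. We take $\kappa$ so small that the finitely many exponents $C\kappa$ below are less than $1/30$. Put

$$\sigma(T)=\min(1,\epsilon e^{\alpha T}).$$

Then $\epsilon e^{\alpha T}\lessapprox\sigma$ and $\int_1^{T_1}\sigma^2dT\lesssim1+\kappa|\log\epsilon|$.

The linear propagator of Eq. (2) from $S$ to $T$ has norm $\lesssim(S/T)^{1/2}e^{\alpha(T-S)}$ on $L^\infty$. Duhamel's formula gives $\|W\|_\infty\lesssim\epsilon e^{\alpha T}$ while $\epsilon e^{\alpha T}$ is below a small constant. Together with $|W|\le m_0$, this yields $\|W\|_\infty\lesssim\sigma$.

Each derivative of $W$ solves a linear equation with potential $O(\sigma^2)$ and a source cubic in lower derivatives. Gronwall's inequality and induction give

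$$\|\partial_\xi^i\partial_\theta^jW\|_\infty\lessapprox\sigma\qquad(i,j\le6).$$

The same argument with the weight $\cosh\xi$ bounds these derivatives by $\epsilon^{-C}e^{-|\xi|}$. They are thus $O(\epsilon^\infty)$, that is, smaller than every power of $\epsilon$, for $|\xi|\ge|\log\epsilon|^2$.

Let $u_a$ be $\epsilon u_1+\epsilon^2u_2+\epsilon^3u_3$, cut off smoothly between $|\xi|=|\log\epsilon|^2$ and $|\xi|=2|\log\epsilon|^2$. Its support has area $\lessapprox\epsilon^{-3}$. Let

$$f=\partial_tu_a-\Lambda u_a-\mathcal N(u_a)$$

be its residual. By Sec. III, all terms through order $\epsilon^3$ cancel. Every remaining term contains $W$ or one of its derivatives. Hence, for $j=0,1$ and a suitable $\beta=\epsilon^{C\kappa}$,

$$\|u_a\|_Y+\beta\|\partial_\theta u_a\|_Y\lesssim\epsilon\sigma,\qquad\|\partial_\theta^jf\|_\infty\lessapprox\epsilon^4\sigma,\qquad\|\partial_\theta^jf\|_2\lessapprox\epsilon^{5/2}\sigma . \tag{A7}$$

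Also, $u_a-\epsilon u_1$ is $\lessapprox\epsilon^2$ in $L^\infty$ and $\lessapprox\epsilon^{1/2}$ in $L^2$. It is therefore enough to estimate $R=u-u_a$.

### 4. Formation of the ring

We claim that

$$\|R(t_1)\|_{H^1}+\|\partial_\theta R(t_1)\|_{H^1}\lesssim\epsilon^{5/4}. \tag{A8}$$

By part 2, $u-w$ is $O(\epsilon^{5/2})$ in these norms at $t_1$. So we examine $w$.

The one-dimensional Sobolev inequality in $k$ gives, on $\operatorname{supp}\tilde\chi$,

$$\|\hat g(ke_\theta)\|_{L^2_\theta}^2\lesssim\|g\|_2\|\langle x\rangle g\|_2 .$$

Equation (A5) implies $\|\langle x\rangle^iG\|_2\lesssim\langle\tau\rangle^{i-9/4}$ for $i\le2$. Consequently,

$$\|\hat G(ke_\theta,\tau)\|_{L^2_\theta}\lesssim\langle\tau\rangle^{-7/4},\qquad\|\partial_k\hat G(ke_\theta,\tau)\|_{L^2_\theta}\lesssim\langle\tau\rangle^{-3/4},$$

and the same holds for $\partial_\theta G$.

Consider Duhamel's formula for $\Pi_+\hat w(t_1)$. Times $\tau\ge t_1/2$ contribute $O(\epsilon^{5/2})$ in $L^2$. In the remaining terms we factor out $\tilde\chi e^{\lambda(k,\mu)t_1}$ and replace $k$ by $k_c$ elsewhere. We also replace $\Pi_+$ by $UU^*$. The resulting error in $L^2_\theta$ is at most a constant times

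$$e^{-b(k-k_c)^2t_1/2}\Big(\epsilon^2+|k-k_c|+\int_0^\infty\langle\tau\rangle^{-7/4}\min\big(1,|k-k_c|\langle\tau\rangle\big)d\tau\Big).$$

The integral is $O(|k-k_c|^{3/4})$, so the error has $L^2$ norm $O(\epsilon^{5/4})$. By Eq. (A6), $w(t_1)=IU+\text{c.c.}+O(\epsilon^{5/4})$ in the norms of Eq. (A8), where

$$I(x)=(2\pi)^{-2}\iint\tilde\chi(k)e^{\lambda t_1}A(\theta')e^{ikr\cos(\theta'-\theta)}k\,dk\,d\theta' .$$

For $r\le ct_1/2$, Eq. (A1) gives $I=O(\epsilon^\infty)$. For $r\ge ct_1/2$ we use stationary phase [19]:

$$\int A(\theta')e^{iz\cos(\theta'-\theta)}d\theta'=\Big(\frac{2\pi}z\Big)^{1/2}\big[A(\theta)e^{i(z-\pi/4)}+A(\theta+\pi)e^{-i(z-\pi/4)}\big]+O\big(z^{-3/2}\|A\|_{C^4}\big).$$

The remainder contributes $O(\epsilon r^{-3/2})$ to $I$, with $L^2$ norm $O(\epsilon^2)$. The term with $A(\theta+\pi)$ is $O(\epsilon^\infty)$ by Eq. (A1).

In the first term we replace $\tilde\chi k^{1/2}$ by $k_c^{1/2}$, and $\lambda$ by

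$$-i\omega_c+\epsilon^2c_1-ic(k-k_c)-c_3(k-k_c)^2 .$$

By Plancherel's theorem in $r$, this costs $O(\epsilon^{3/2})$ in $L^2$. The Gaussian integral in $k$ is then explicit. Replacing $r^{-1/2}$ by $(ct_1)^{-1/2}$ costs another $O(\epsilon^{3/2})$. The result is $\epsilon Z(\xi,\theta,1)e^{i\phi}$.

Applying $\partial_\theta$ replaces $A$ by $A'$, and applying $\nabla$ inserts the factor $ike_{\theta'}$. The same calculation thus covers the derivatives. Finally, the terms $\epsilon^2u_2+\epsilon^3u_3$ have norm $O(\epsilon^{3/2})$ at $T=1$. This proves Eq. (A8).

### 5. The error estimate

Define $v_a,h_a,w_a$ from $u_a$ as in part 1, and put $R_h=h-h_a$ and $R_w=w-w_a$. Then

$$R=R_w+R_h+B(ER,v+v_a),\qquad\partial_tR_w=\Lambda R_w+\Phi,$$

$$\Phi=G(u)-G(u_a)-Ef+2B(v_a,Ef).$$

We work on the maximal interval after $t_1$ on which

$$\|R\|_Y\le\epsilon^{11/10}. \tag{A9}$$

Initially $\|R\|_Y\lesssim\epsilon^2$. Introduce

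$$p=\epsilon\sigma+\epsilon^{11/10},\qquad g=e^{-b(t-t_1)},\qquad q=p^2+\epsilon g .$$

The function $p$ is nondecreasing and $O(\epsilon)$, and $\int q\,dt\lesssim1+\kappa|\log\epsilon|$. Equations (A3), (A4) and (A7) give

$$\|h\|_Y+\|h_a\|_Y+\beta\|\partial_\theta h_a\|_Y\lesssim p^2+\epsilon^2g . \tag{A10}$$

**Square-integrable norms.** Let $\|R\|_X=\|R\|_{H^1}+\beta\|\partial_\theta R\|_{H^1}$, and put

$$J(t)=e^{\alpha T}j(t),\qquad j(t)=\max\Big\{\epsilon^{5/4},\ \sup_{t_1\le\tau\le t}e^{-\alpha\epsilon^2\tau}\|R(\tau)\|_X\Big\}.$$

By Eq. (A7), $\|f\|_2+\|\partial_\theta f\|_2\lessapprox\epsilon^{9/4}J$, so these norms are at most $p^2J$.

Each term of $\mathcal N(u)-\mathcal N(u_a)$ and $G(u)-G(u_a)$ contains a factor $R$ or $R_h$. If $\partial_\theta$ falls on such a factor, we estimate that factor in $H^1$. Otherwise we estimate any one such factor in $H^1$. All other factors are estimated in $Y$ by Eqs. (A7), (A9) and (A10). This yields

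$$\|R_h\|_X\lesssim\epsilon^{5/4}g+pJ,\qquad\|\Phi\|_X\lesssim q\|R\|_X+p\|R_h\|_X+p^2J\lesssim qJ . \tag{A11}$$

Duhamel's formula for $R_w$, with Eqs. (A2) and (A8), now gives

$$j(t)\lesssim\epsilon^{5/4}+\epsilon j(t)+\int_{t_1}^tq\,j\,d\tau .$$

We absorb the second term and apply Gronwall's inequality:

$$j\lessapprox\epsilon^{5/4},\qquad J\lessapprox\epsilon^{1/4}. \tag{A12}$$

**The region $r\ge ct/2$.** Sobolev's inequality in polar coordinates gives

$$|R_w(x)|\lesssim r^{-1/2}\big(\|R_w\|_{H^1}+\|\partial_\theta R_w\|_{H^1}\big)\lessapprox\epsilon^{5/4}.$$

**The region $r\le ct/2$.** Here we use

$$R_w(x,t)=\big(K_{t-t_1}*R_w(t_1)\big)(x)+\int_{t_1}^t\big(K_{t-\tau}*\Phi(\tau)\big)(x)\,d\tau . \tag{A13}$$

Put $\ell=\epsilon^{-1-\kappa}$ and $\mathcal A_\tau=\{y:||y|-c\tau|\le\ell\}$. By Eq. (A2), $K_s$ is $O(\epsilon^\infty)$ in $L^2$ outside $\mathcal A_s$. Also $\|K_s\|_2\lesssim e^{\alpha\epsilon^2s}\lessapprox\epsilon^{-1}$.

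For $T\le10$, the first term of Eq. (A13) is $O(\epsilon^{5/4})$ by the Cauchy-Schwarz inequality. For $T\ge10$, points with $|y|\le2ct_1$ contribute $O(\epsilon^\infty)$, because $|x-y|\le0.7ct$ while $c(t-t_1)\ge0.9ct$. On $|y|\ge2ct_1$ we have $\rho_{t_1}\gtrsim\epsilon^{-2}$, so part 2 bounds the $L^2$ norm of $R_w(t_1)$ there by $C\epsilon^{5/2}$. This region contributes $\lessapprox\epsilon^{3/2}$.

Next consider $\Phi$ outside $\mathcal A_\tau$. Each term of $\Phi-G(R)$ contains a Schwartz convolution of a bounded function supported in $\operatorname{supp}u_a$. Hence $\Phi-G(R)$ is $O(\epsilon^\infty)$ in $L^1$ there. Moreover,

$$\|G(R)\|_1\lesssim p\|R\|_{H^1}^2+\|R\|_{H^1}\|R_h\|_{H^1}\lesssim(p+g)J^2 .$$

By Eqs. (A2) and (A12), the contribution to Eq. (A13) is

$$\lessapprox e^{\alpha T}\epsilon^{5/4}\int_{t_1}^t\langle t-\tau\rangle^{-1}(p+g)J\,d\tau\lessapprox\epsilon^{3/2}.$$

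Inside $\mathcal A_\tau$ we use $\|\Phi\|_2\lesssim(\epsilon^2+\epsilon g)J$. The part $\epsilon gJ$ contributes $\lessapprox e^{\alpha T}\epsilon^{9/4}\lessapprox\epsilon^{5/4}$. For the part $\epsilon^2J$ we need the bound

$$\int_{t_1}^te^{-\alpha\epsilon^2(t-\tau)}\|K_{t-\tau}(x-\cdot)\|_{L^2(\mathcal A_\tau)}\,d\tau\lesssim\ell\qquad(|x|\le ct/2). \tag{A14}$$

To prove it, we may restrict to $x-y\in\mathcal A_{t-\tau}$, at a cost $O(\epsilon^\infty)$. Then

$$\big|\,|y|+|x-y|-ct\,\big|\le2\ell .$$

So $y$ lies between two ellipses with foci $0$ and $x$. The ellipse $|y|+|x-y|\le s$ has area $\pi s(s^2-r^2)^{1/2}/4$. Since $r\le ct/2$, the shell has area $O(t\ell)$.

In this shell $|x-y|\ge ct/5$. Thus $t-\tau\gtrsim t$, and $e^{-\alpha\epsilon^2(t-\tau)}|K_{t-\tau}|\lesssim1/t$. Each $y$ belongs to $\mathcal A_\tau$ only during a time $2\ell/c$. The integral of the squared kernel over $y$ and $\tau$ is therefore $O(t^{-2}\cdot t\ell\cdot\ell)$. The Cauchy-Schwarz inequality in $\tau$ gives Eq. (A14).

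It follows that the part $\epsilon^2J$ contributes $\lessapprox e^{\alpha T}\epsilon^{13/4}\ell\lessapprox\epsilon^{5/4}$.

**End of the proof.** We have shown that $\|R_w\|_\infty\lessapprox\epsilon^{5/4}$. With Eq. (A10),

$$\|R\|_Y\lesssim\|R_w\|_\infty+\epsilon^2\lessapprox\epsilon^{5/4}.$$

This strictly improves Eq. (A9), so the estimates hold up to $T_1$. Together with Eq. (A12) and the choice of $\kappa$, they give Eq. (4). Theorem 1 is proved. ∎

### 6. The saturation profile

Let $\Psi(Z)=Z(1+\nu|Z|^2)^{-c_2/(2\operatorname{Re}c_2)}$. Direct differentiation shows that $\Psi$ maps solutions of $\dot Z=c_1Z$ to solutions of $\dot W=c_1W-c_2|W|^2W$. Also $\Psi(Z)=Z+O(|Z|^3)$.

Put $m(T)=\epsilon e^{\alpha T}/T$, which is bounded for $1\le T\le T_*+s_0$. The residual of $\Psi(Z)$ in Eq. (2) is bounded by a constant times

$$|Z|^2|Z_{\xi\xi}|+|Z||Z_\xi|^2+|Z|^3/T\lesssim m^3/T .$$

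Let $d=\|W-\Psi(Z)\|_\infty$, so that $d(1)\lesssim\epsilon^3$. While $d\le m$, the propagator bound of part 3 gives

$$\frac{d(T)}{T^{1/2}m(T)}\lesssim\epsilon^2+\int_1^Tm^2S^{-3/2}dS+\int_1^Tm^2\,\frac{d}{S^{1/2}m}\,dS .$$

Since $T/S\le1+T-S$, the first integral is $O(m(T)^2T^{-3/2})$, and likewise $\int_1^Tm^2dS\lesssim1$. Gronwall's inequality yields

$$d\lesssim m\big(\epsilon^2T^{1/2}+m^2/T\big)\lesssim m/|\log\epsilon| .$$

For the last step, note that $m\le\epsilon^{1/2}$ when $T\le|\log\epsilon|/(2\alpha)$. Thus $d\le m$ persists and $W$ is bounded independently of $\epsilon$. Theorem 1(b) applies and gives Eq. (5). ∎

### 7. Focusing

Let $\eta=\eta_0|\log\epsilon|^{-1/2}$, with $\eta_0$ a small constant. Let $\chi_0\ge0$ be a smooth cutoff, equal to one near $k_c$ and supported where $\chi=1$. Take $u(0)$ to be the real part of the inverse Fourier transform of

$$\eta\,\epsilon^{-1}\chi_0\,e^{\bar\lambda t_1}\Pi_+U .$$

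Write $\|f\|_{(s)}=\sup_x\langle r\rangle^s(|f|+|\nabla f|)$. The argument for Eq. (A2) gives $\|u(0)\|_Y\lesssim\eta\epsilon$ and $\|u(0)\|_{(1/2)}\lesssim\eta$. Also $h(0)=0$. The linear solution at $x=0$, $t=t_1$ is

$$\frac{\eta}{2\pi\epsilon}\operatorname{Re}\int\chi_0\,e^{2t_1\operatorname{Re}\lambda}\,\Pi_+U\,k\,dk=\eta\big(C_1\operatorname{Re}U+o(1)\big),\qquad C_1>0 .$$

Here $\operatorname{Re}U\ne0$, because $\omega_c\neq0$.

On radial functions, convolution with $K_t$ has the kernel

$$2\operatorname{Re}\int\tilde\chi\,\Pi_+e^{\lambda t}J_0(kr)J_0(ks)\,k\,dk$$

with respect to $s\,ds$. For $t\le t_1$, Eq. (A1) with $n=4$ therefore gives

$$\langle r\rangle^{1/2}|K_t*f|(r)\lesssim\sum_{\pm,\pm}\int_0^\infty\Gamma_t(ct\pm r\pm s)\,\langle s\rangle^{1/2}|f(s)|\,ds .$$

We have $\int\Gamma_t(z)\,dz\lesssim1$, and $\int_0^\infty\Gamma_t(ct-z)\,dt\lesssim1$ uniformly in $z$. The first bound shows that the linear evolution is bounded in $\|\cdot\|_{(1/2)}$. Using the second for $s\le t_1$ and the first for $s\ge t_1$, we obtain

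$$\int_0^{t_1}\!\!\int_0^\infty\Gamma_\tau(c\tau\pm r\pm s)\,\langle s\rangle^{-1}ds\,d\tau\lesssim|\log\epsilon| .$$

Suppose that $\|u\|_{(1/2)}\le C_0\eta$ up to a time $t\le t_1$, where $C_0\eta$ is twice the bound for the linear solution. Equations (A3) and (A4) give

$$\|h\|_{(1)}+\|B(v,v)\|_{(1)}\lesssim\eta^2,\qquad\|G\|_{(3/2)}\lesssim\eta^3 .$$

Hence

$$\|u(t)-e^{t\Lambda}u(0)\|_{(1/2)}\lesssim\eta^2+\eta^3|\log\epsilon|=\eta\,(\eta+\eta_0^2).$$

For small $\eta_0$ this closes the continuity argument up to $t_1$. It also shows that $|u(0,t_1)|\ge\tfrac12C_1|\operatorname{Re}U|\,\eta$. Theorem 2 is proved. ∎
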